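\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bz}{{\bar{\zeta}}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\pRe}{Re}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Compact minimal surfaces by counting zeros]{Compact minimal surfaces in the Berger spheres by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53A10, 53C30}
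\keywords{Minimal surfaces, Berger spheres, Plateau problem, branch points, Hopf differential}

\begin{document}

\begin{abstract}
We give a short proof of Torralbo's theorem that a Berger sphere contains embedded minimal surfaces of every genus and immersed non-orientable ones of every type except the projective plane. The symmetries of a reflected quadrilateral account for all the zeros of a holomorphic quadratic differential, and this leaves no room for branch points. As a consequence, Morrey's solution of the Plateau problem is the only existence result needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1970 Lawson~\cite{Lawson} determined which compact surfaces occur as minimal surfaces of the round $3$-sphere. He spanned a geodesic quadrilateral by a minimal disc and turned the disc around its edges until the copies closed up. It is easy to obtain a closed \emph{branched} surface in this way. The real work is to exclude branch points, in particular at the vertices, and to decide whether the surface is embedded.

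Torralbo~\cite{Torralbo} carried Lawson's result over to the Berger spheres. His proof, the only one we know, places each of two families of quadrilaterals on the boundary of a mean convex region and applies the embeddedness theorem of Meeks and Yau~\cite{MY}. It then treats the vertices by local embeddedness and the removable singularity theorem of Choi and Schoen~\cite{CS}, and finds the topology from the Gauss--Bonnet formula. Further examples in the Berger spheres were built in~\cite{SKKLY}, and related constructions are surveyed in~\cite{CMT}.

The purpose of this note is to prove the same theorem with none of those tools (Theorems~\ref{tm:orientable} and~\ref{tm:non-orientable} and Corollary~\ref{cor:main}). Compact surfaces are taken to be connected and without boundary.
\begin{quote}
\itshape
A compact surface admits a minimal immersion into a given Berger sphere if and only if it is not the projective plane. If it is orientable, it admits a minimal embedding.
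\end{quote}

The idea is a count. A compact branched minimal surface $\Sigma$ carries a holomorphic quadratic differential which vanishes at the branch points and has $-2\chi(\Sigma)$ zeros. If $\Sigma$ is obtained by reflecting a disc, a vertex of angle $\pi/m$ is forced by symmetry to be a zero of order at least $m-2$. When the boundary has \emph{four} edges, these orders already add up to $-2\chi(\Sigma)$. It follows that every minimal disc spanning the quadrilateral generates an immersed surface, whether or not it minimizes area and wherever it lies in the sphere. One argument deals with the interior, the edges and the vertices. The non-orientable case then needs no barrier and takes a few lines, and embeddedness in the orientable case comes from the maximum principle.

Several ingredients are borrowed. The quadrilaterals are those of Lawson's surfaces $\xi_{m,1}$ and $\eta_{m,1}$, which are also used in~\cite{Torralbo}. The differential is that of Abresch and Rosenberg~\cite{AR}, written in terms of the round connection; its extension over branch points also appears in~\cite{FWWZ}. Lawson used the degree of the Hopf differential to locate the umbilics of surfaces that he already knew to be immersed, and we run that argument in the opposite direction. The minimality of great spheres for the Berger metrics was observed by Torralbo (see~\cite{Ambrozio, AMN} for the general theory of such metrics). The graph argument of section~\ref{sec:orientable} is Rad\'o's~\cite{Rado}, and Lawson used a version of it in the round sphere. Changing the metric outside a convex set is a device familiar from the work of Meeks and Yau.

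Section~\ref{sec:preliminaries} fixes the notation and states the classical results that we quote. Section~\ref{sec:differential} introduces the differential and section~\ref{sec:quadrilaterals} carries out the count. The orientable and the non-orientable surfaces are obtained in sections~\ref{sec:orientable} and~\ref{sec:non-orientable}.

\section{Preliminaries}\label{sec:preliminaries}

Let $\Sp^3 \subset \C^2$ be the unit sphere with its round metric $\langle\,,\rangle$, let $V_{(z,w)} = (iz, iw)$ and put $v = \langle V, \cdot\rangle$. Up to a constant factor, which does not affect minimality, the metric of the Berger sphere $\Sp^3_b(\kappa,\tau)$, $\kappa > 0$, $\tau \neq 0$, is
\[
g = \langle\,,\rangle + \lambda\, v \otimes v, \qquad \lambda = \frac{4\tau^2}{\kappa} - 1 > -1 .
\]
Unless otherwise stated, metric notions refer to $g$. Let $\nabla$ and $D$ be the Levi-Civita connections of $g$ and of the round metric, and put $C = \nabla - D$. The form $\Omega(X,Y) = \langle D_X V, Y\rangle = \langle iX, Y\rangle$ is skew-symmetric and $\Omega(V,\cdot) = 0$. Since $D_X v = \Omega(X,\cdot)$, the Koszul formula gives
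\begin{equation}\label{eq:C}
g(C(X,Y),Z) = \lambda\bigl[v(X)\,\Omega(Y,Z) + v(Y)\,\Omega(X,Z)\bigr].
\end{equation}

By a \emph{half-turn} we mean one of the involutions
\[
R_{\theta,\varphi}(z,w) = (e^{2i\theta}\bar z, e^{2i\varphi}\bar w), \qquad S(z,w) = (z,-w).
\]
They belong to $\mathrm{SO}(4)$ and send $V$ to $\pm V$, so they are orientation-preserving isometries of both metrics. Each of them fixes a great circle, its \emph{axis}, and acts as $-1$ on the vectors normal to it. The axis of $R_{\theta,\varphi}$ is $t \mapsto (e^{i\theta}\cos t, e^{i\varphi}\sin t)$, which is orthogonal to $V$. The axis of $S$ is $\{w = 0\}$, which is tangent to $V$. In particular the angles between axes are the same for both metrics.

We extend all tensors complex-multilinearly. A map $\Phi$ from a surface with conformal parameter $\zeta$ is \emph{conformal} if $g(\Phi_\zeta,\Phi_\zeta) = 0$ and \emph{harmonic} if $\nabla_\bz \Phi_\zeta = 0$. Such a map is a minimal immersion away from its \emph{branch points}, the zeros of $\df\Phi$. Let $\D$ be the open unit disc. A \emph{minimal disc} spanning a Jordan curve $\Gamma$ is a continuous map on $\overline{\D}$ of finite energy which is conformal and harmonic in $\D$ and sends $\partial\D$ homeomorphically onto $\Gamma$. Branch points are allowed.

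Besides the strong maximum principle, we quote three classical facts from analysis.

\begin{enumerate}[(A)]
\item (Morrey~\cite{Morrey}, Heinz and Hildebrandt~\cite{HH}.) In a homogeneously regular Riemannian manifold, such as a compact one or one that is bi-Lipschitz to hyperbolic space, every contractible piecewise smooth Jordan curve is spanned by a minimal disc. A minimal disc is smooth up to the boundary except over the corners of the curve.

\item (See~\cite{Helein}.) A continuous weakly harmonic map of finite energy on a surface is smooth.

\item (Hartman and Wintner~\cite{HW}.) Near any point of a connected surface, a non-constant harmonic map has, in local coordinates, a Taylor expansion
\[
\Phi(\zeta) = \Phi(0) + \pRe(a\zeta^k) + O(\abs{\zeta}^{k+1}), \qquad a \in \C^3\setminus\{0\},\quad k \geq 1 .
\]
\end{enumerate}
We call $k$ the \emph{order} of $\Phi$ at the point. If $\Phi$ is conformal then $g(a,a) = 0$, so $\xi \mapsto \pRe(a\xi)$ is a similarity of $\C$ onto a plane. The branch points are the points with $k \geq 2$, and they are isolated.

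\section{A holomorphic differential in the Berger spheres}\label{sec:differential}

Let $\Phi$ be a conformal map from a Riemann surface to $\Sp^3_b(\kappa,\tau)$. Put $X = \Phi_\zeta$ and $E = g(X,\bar X)$. Where $E \neq 0$, let $N$ be the unit normal given by the orientations. The next identity is all that we need to know about the curvature of $g$.

\begin{lemma}\label{lm:identity}
We have $C(X,\bar X) = bX + \bar b\bar X$, where $b = g(C(\bar X,N),N)$.
\end{lemma}

\begin{proof}
Since $g(V,\cdot) = (1+\lambda)v$, the field $V$ is a non-zero multiple of
\[
E^{-1}v(\bar X)X + E^{-1}v(X)\bar X + v(N)N .
\]
Hence the equations $\Omega(V,N) = 0$ and $\Omega(V,\bar X) = 0$ read
\[
v(\bar X)\Omega(X,N) + v(X)\Omega(\bar X,N) = 0, \qquad
E^{-1}v(\bar X)\Omega(X,\bar X) = v(N)\Omega(\bar X,N).
\]
By~\eqref{eq:C}, the first says that the real vector $C(X,\bar X)$ is tangent to the surface. The second says that its coefficient along $X$, which is $E^{-1}g(C(X,\bar X),\bar X)$, equals $b$.
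\end{proof}

If we set $b = 0$ where $E = 0$, the identity holds everywhere and $b$ is locally bounded. By the lemma, $\nabla_\bz X$ is tangent if and only if $D_\bz X$ is. In particular \emph{great spheres are minimal in every Berger sphere}.

\begin{lemma}\label{lm:differential}
Let $\Phi$ be a non-constant conformal harmonic map from a connected Riemann surface to $\Sp^3_b(\kappa,\tau)$. Then
\[
\Theta = q\,\df\zeta^2, \qquad q = g(D_\zeta X, N),
\]
extends to a holomorphic quadratic differential on the whole surface. It vanishes to order at least $k-1$ at a point where $\Phi$ has order $k$. If $\Theta \equiv 0$, the image of $\Phi$ lies in a great sphere.
\end{lemma}

\begin{proof}
Away from the branch points, $\Theta$ is the $(2,0)$-part of the normal component of $D\df\Phi$, so it is well defined. Conformality gives $g(\nabla_\zeta X,X) = 0$, and~\eqref{eq:C} gives $g(C(X,X),X) = 0$. Together with harmonicity and Lemma~\ref{lm:identity}, this shows that
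\begin{equation}\label{eq:structure}
D_\zeta X = cX + qN, \qquad D_\bz X = -bX - \bar b \bar X, \qquad g(D_\bz N,N) = -b
\end{equation}
for some function $c$. The round metric has constant curvature, so $D_\bz D_\zeta X - D_\zeta D_\bz X$ is tangent to the surface. By~\eqref{eq:structure}, the normal components of these two terms are $q_\bz - bq$ and $-bq$. Hence $q_\bz = 0$.

At a point of order $k$, the expansion (C) gives $D_\zeta X - (k-1)\zeta^{-1}X = O(\abs{\zeta}^{k-1})$. Taking the normal component we get $q = O(\abs{\zeta}^{k-1})$. This proves the extension and the bound on the order.

If $q \equiv 0$, then~\eqref{eq:structure} shows that $\Phi$ is totally geodesic for the round metric on the complement of the branch points, which is connected and dense.
\end{proof}

\section{Compact minimal surfaces from quadrilaterals}\label{sec:quadrilaterals}

\begin{definition}
An \emph{admissible quadrilateral} is a Jordan curve $\Gamma \subset \Sp^3$, not contained in a great sphere, made of four consecutive arcs $e_1,\dots,e_4$ such that:
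\begin{enumerate}[(i)]
\item $e_j$ lies on the axis of a half-turn $r_j$;
\item $e_j$ and $e_{j+1}$ (indices modulo $4$) form an angle $\pi/m_j$, with $m_j \geq 2$ an integer;
\item the group $G$ generated by $r_1,\dots,r_4$ is finite.
\end{enumerate}
\end{definition}

\subsection{Gluing the copies}
Let $u$ be any minimal disc spanning an admissible quadrilateral. Let $\Sigma$ be the quotient of $G \times \overline{\D}$ by the identifications
\[
(\gamma,\zeta) \sim (\gamma r_j,\zeta) \quad \text{whenever } \zeta \in \partial\D \text{ and } u(\zeta) \in e_j ,
\]
and define $\Phi\colon \Sigma \to \Sp^3$ by $\Phi[\gamma,\zeta] = \gamma(u(\zeta))$.

By (ii), $r_{j+1}r_j$ is a rotation of angle $2\pi/m_j$, so $r_j$ and $r_{j+1}$ generate a dihedral group of order $2m_j$. Therefore $\Sigma$ is a compact surface tiled by $\abs{G}$ quadrilaterals, with $2m_j$ of them around each vertex of type $j$. Counting faces, edges and vertices,
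\begin{equation}\label{eq:euler}
\chi(\Sigma) = \abs{G} - 2\abs{G} + \sum_{j=1}^4 \frac{\abs{G}}{2m_j}.
\end{equation}

The conformal structure of $\D$ extends to $\Sigma$ by reflection. Near an interior point of an edge we get a parameter $s+it$ in which $\Phi(s,-t) = r\Phi(s,t)$, where $r$ is the half-turn about the image of that edge. Near a vertex with $m_j = m$ we get a parameter $\zeta$ in which the $2m$ tiles are the sectors $l\pi/m \leq \arg\zeta \leq (l+1)\pi/m$, and
\begin{equation}\label{eq:rotation}
\Phi(e^{2\pi i/m}\zeta) = T\,\Phi(\zeta) \quad \text{for some } T \in G .
\end{equation}

The map $\Phi$ is smooth. Indeed, by (A) it is smooth on each side of an open edge $\{t=0\}$, up to the edge. There $\Phi_s$ is tangent to the axis of $r$, and by conformality the one-sided derivatives $\Phi_t$ are normal to it (they vanish if $\Phi_s$ does). Since $r$ reverses normal vectors, these two derivatives agree. So $\Phi$ is $C^1$, and hence weakly harmonic, away from the vertices. It has finite energy, and a point can be cut off by functions of arbitrarily small Dirichlet integral, so $\Phi$ is weakly harmonic on all of $\Sigma$. By (B) it is a smooth conformal harmonic map.

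\subsection{Counting the zeros}

\begin{proposition}\label{prop:immersion}
For every minimal disc $u$ spanning an admissible quadrilateral, $\Phi\colon \Sigma \to \Sp^3_b(\kappa,\tau)$ is a minimal immersion. Moreover, the differential $\Theta$ of $u$ has no zeros in $\D$.
\end{proposition}

\begin{proof}
If $\Sigma$ is not orientable we work on its orientable double cover, which doubles both $\chi(\Sigma)$ and the number of vertices of each type. The differential $\Theta$ is not identically zero, because $\Gamma$ does not lie in a great sphere. So it has $-2\chi(\Sigma)$ zeros, counted with multiplicity.

The map $T$ in~\eqref{eq:rotation} preserves $g$, $D$ and the orientation. Hence $\varepsilon^2 q(\varepsilon\zeta) = q(\zeta)$ for $\varepsilon = e^{2\pi i/m}$, and $q$ vanishes to order at least $m-2$ at the vertex. But by~\eqref{eq:euler},
\[
\sum_{j=1}^4 \frac{\abs{G}}{2m_j}\,(m_j - 2) = 2\abs{G} - \sum_{j=1}^4 \frac{\abs{G}}{m_j} = -2\chi(\Sigma).
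\]
Thus $\Theta$ has order exactly $m-2$ at each vertex and does not vanish anywhere else. By Lemma~\ref{lm:differential}, $\Phi$ has no branch points outside the vertices, and its order $k$ at a vertex satisfies $k \leq m-1$.

At a vertex, the rays $\arg\zeta = 0$ and $\arg\zeta = \pi/m$ are sent into two consecutive edges of a copy of $\Gamma$, which form an angle $\pi/m$. By (C) these edges leave the vertex in the directions $\pRe a$ and $\pRe(ae^{ik\pi/m})$. Since $k\pi/m < \pi$, the angle between these vectors is $k\pi/m$. Therefore $k = 1$.
\end{proof}

\section{Embedded minimal surfaces of every genus}\label{sec:orientable}

\subsection{Fixing the quadrilateral}
Take an integer $n \geq 2$, put $\alpha = \pi/n$ and consider the points
\[
P_1 = (1,0), \qquad Q_1 = (0,1), \qquad P_2 = (e^{i\alpha},0), \qquad Q_2 = (0,i),
\]
which form a basis of $\R^4$. Let $\Gamma = P_1Q_1P_2Q_2$ be the quadrilateral whose edges are quarters of great circles. Its half-turns are $R_{0,0}$, $R_{\alpha,0}$, $R_{\alpha,\pi/2}$ and $R_{0,\pi/2}$. They generate the group
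\[
G_n = \bigl\{(z,w) \mapsto (\omega z, \pm w),\ (z,w) \mapsto (\omega\bar z, \pm\bar w) :\ \omega^n = 1\bigr\}
\]
of order $4n$. The angles are $\pi/2$ at $P_1$ and $P_2$, and $\pi/n$ at $Q_1$ and $Q_2$. So $\Gamma$ is admissible, and~\eqref{eq:euler} gives $\chi(\Sigma) = 4 - 2n$. The curve $\Gamma$ consists of four edges of the tetrahedron
\[
W = \{(z,w) \in \Sp^3 :\ 0 \leq \arg z \leq \alpha,\ 0 \leq \arg w \leq \pi/2\},
\]
whose interior we denote by $W^\circ$.

\subsection{Finding an embedded disc}

\begin{lemma}\label{lm:disc}
The curve $\Gamma$ is spanned by an injective minimal disc $u$ with $u(\D) \subset W^\circ$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_4$ be the coordinates of $\R^4$ in the basis $P_1,Q_1,P_2,Q_2$. Radial projection identifies the hemisphere $\{\sum x_j > 0\}$ with the affine space $\{\sum x_j = 1\}$, and $W$ with the simplex $\{x_j \geq 0\}$. Great circles become straight lines, so $D$ differs from the flat connection by a tensor $\sigma(Y)Z + \sigma(Z)Y$, with $\sigma$ a $1$-form.

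\emph{Keeping the disc in $W$.} Choose an origin and a Euclidean norm on the affine space such that $W \subset \{\abs{x} \leq 1/2\}$. On the unit ball put $\psi = \rho(-\log(1-\abs{x}^2))$, where $\rho$ is smooth and convex, $\rho(t) = 0$ for $t \leq 1$ and $\rho(t) = t-2$ for $t \geq 3$. Then $\psi$ is convex, non-negative and zero on $W$, and $e^{2\psi}g$ is bi-Lipschitz to the Poincar\'e metric. By (A), $\Gamma$ is spanned by a minimal disc $u$ for $e^{2\psi}g$.

The connection of this metric is $\nabla_Y Z + \df\psi(Y)Z + \df\psi(Z)Y - g(Y,Z)\grad\psi$, the gradient being taken with respect to $g$. Since $u$ is conformal for $g$, Lemma~\ref{lm:identity} turns its harmonic map equation, in affine coordinates, into
\[
Lu = E\grad\psi, \qquad L = \partial_\zeta\partial_\bz + \beta\,\partial_\zeta + \bar\beta\,\partial_\bz ,
\]
where $\beta = b + (\sigma + \df\psi)(u_\bz)$ is locally bounded in $\D$. If $\psi''$ is the affine Hessian of $\psi$, then
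\[
L(\psi\circ u) = E\abs{\grad\psi}^2 + \psi''(u_\zeta,u_\bz) \geq 0 .
\]
As $\psi\circ u$ vanishes on $\partial\D$, the maximum principle gives $\psi\circ u \equiv 0$. Then $\df\psi$ also vanishes along $u$. So $u$ is a minimal disc for $g$, and $L(A\circ u) = 0$ for every affine function $A$. Taking $A = x_j$, the strong maximum principle gives $u(\D) \subset W^\circ$.

\emph{The disc is a graph.} The map $\Pi = (x_1-x_3,\,x_2-x_4)$ sends $\Gamma$ homeomorphically onto the boundary of the square $\{\abs{y_1}+\abs{y_2} \leq 1\}$, and sends $W^\circ$ into its interior. It suffices to show that $\Pi\circ u$ is a local diffeomorphism on $\D$. It is then a proper local diffeomorphism to the open square, hence a covering, hence injective.

Suppose that $\Pi\circ u$ is singular at $\zeta_0 \in \D$. Then there is a non-constant affine function $A$ of $y_1,y_2$ such that $f = A\circ\Pi\circ u$ and $\df f$ vanish at $\zeta_0$. By Proposition~\ref{prop:immersion}, $u$ is an immersion at $\zeta_0$ and $q(\zeta_0) \neq 0$. The non-zero form $\df(A\circ\Pi)$ annihilates the tangent plane there, so $Lf = 0$ and~\eqref{eq:structure} give
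\[
f_{\zeta\bz}(\zeta_0) = 0, \qquad f_{\zeta\zeta}(\zeta_0) = q\,\df(A\circ\Pi)(N) \neq 0 .
\]
Thus $\zeta_0$ is a non-degenerate saddle of $f$.

By the maximum principle, every component of $\{f > 0\} \subset \overline{\D}$ meets $\partial\D$. The set $\{f > 0\} \cap \partial\D$ is connected, because the square is convex. So $\{f > 0\}$ is connected, and likewise $\{f < 0\}$. Join the two positive sectors of the saddle inside $\{f > 0\}$ and the two negative ones inside $\{f < 0\}$, and close both paths through $\zeta_0$. We obtain two loops in the plane which meet exactly once and cross there. This is impossible.
\end{proof}

\subsection{Assembling the surface}

\begin{theorem}\label{tm:orientable}
Every compact orientable surface admits a minimal embedding into $\Sp^3_b(\kappa,\tau)$.
\end{theorem}

\begin{proof}
A great sphere settles genus zero. For $n \geq 2$, let $\Phi\colon \Sigma \to \Sp^3$ be the minimal immersion generated by the disc of Lemma~\ref{lm:disc}. We show that it is injective. Then $\Sigma$ is orientable, being embedded in $\Sp^3$, and its genus is $n-1$.

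Suppose that $\gamma(p) = p'$, with $\gamma \in G_n$ and $p,p' \in W^\circ \cup \Gamma$. The map $F(z,w) = (z^n,w^2)$ is injective on $W$. Its components are real on $\Gamma$ and have positive imaginary part on $W^\circ$. Moreover $F\circ\gamma$ equals $F$ or $\bar F$, and the second case is only possible if $p \in \Gamma$. In both cases $F(p') = F(p)$, so $p' = p$.

The subgroup $\{(\omega z,\pm w)\}$ has index two in $G_n$. The number of its elements that fix $p$ is $1$ if $p$ is not a vertex of $\Gamma$, is $2$ at $P_1$ and $P_2$, and is $n$ at $Q_1$ and $Q_2$. Hence the stabilizer of $p$ in $G_n$ is trivial for $p \in W^\circ$, and for $p \in \Gamma$ it is generated by the half-turns about the edges through $p$. As $u$ is injective, two points of $G_n \times \overline{\D}$ with the same image are therefore identified in $\Sigma$.
\end{proof}

\section{Non-orientable minimal surfaces}\label{sec:non-orientable}

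Keep $n \geq 2$ and the points of section~\ref{sec:orientable}. Let $\Gamma'$ be the quadrilateral with vertices $P_1$, $-P_1$, $P_2$, $Q_2$ and with the following edges and half-turns:
\begin{align*}
e_1 &= \{(\cos t,\sin t) : 0 \leq t \leq \pi\}, & r_1 &= R_{0,0},\\
e_2 &= \{(e^{it},0) : \alpha \leq t \leq \pi\}, & r_2 &= S,\\
e_3 &= \{(e^{i\alpha}\cos t, i\sin t) : 0 \leq t \leq \pi/2\}, & r_3 &= R_{\alpha,\pi/2},\\
e_4 &= \{(\cos t, i\sin t) : 0 \leq t \leq \pi/2\}, & r_4 &= R_{0,\pi/2}.
\end{align*}
This is a Jordan curve through the basis $P_1,Q_1,P_2,Q_2$. Its angle at $Q_2$ is $\pi/n$ and the other three are right angles. Since $r_3r_4(z,w) = (e^{2i\alpha}z,w)$, its group is again $G_n$. So $\Gamma'$ is admissible.

\begin{theorem}\label{tm:non-orientable}
For every $n \geq 2$, the compact non-orientable surface of Euler characteristic $2-n$ admits a minimal immersion into $\Sp^3_b(\kappa,\tau)$.
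\end{theorem}

\begin{proof}
By (A), $\Gamma'$ is spanned by a minimal disc in $\Sp^3_b(\kappa,\tau)$. By Proposition~\ref{prop:immersion} this disc generates a minimal immersion of a compact surface $\Sigma$, and~\eqref{eq:euler} gives $\chi(\Sigma) = 4n\left(\frac34 + \frac1{2n} - 1\right) = 2-n$.

An orientation of $\Sigma$ would induce opposite orientations of $\D$ on the tiles $\gamma$ and $\gamma r_j$, for every $\gamma$ and $j$. This is incompatible with the relation $r_1r_2r_4 = 1$, which has odd length.
\end{proof}

\begin{corollary}\label{cor:main}
A compact surface admits a minimal immersion into $\Sp^3_b(\kappa,\tau)$ if and only if it is not the projective plane. If it is orientable, it admits a minimal embedding.
\end{corollary}

\begin{proof}
After Theorems~\ref{tm:orientable} and~\ref{tm:non-orientable}, only the projective plane remains. A minimal immersion of it would lift to the $2$-sphere, which has no non-zero holomorphic quadratic differentials. By Lemma~\ref{lm:differential} the image would lie in a great sphere. The projective plane would then cover a $2$-sphere, which is impossible.
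\end{proof}

\end{document}
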